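\documentclass[11pt,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\numberwithin{equation}{section}

\begin{document}

\title{A solvable Radiative Seesaw Model at six loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct renormalizable models with a global $U(1)\times Z_2^N$ symmetry in which neutrino masses first appear at $N$ loops, for any $N\ge2$.
The $N$-loop integral is obtained in closed form in a degenerate limit, and is bounded from both sides for arbitrary masses.
It grows like a Catalan number, and the neutrino mass rises linearly with the mass scale of the inner loops.
As a result, a six-loop model with all couplings at most one and all masses below 7 TeV reproduces the oscillation data at leading order.
It also accommodates thermal dark matter, and lepton flavor violation is absent through five loops.
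Twelve loops are possible if the inner loops lie near $10^{16}$ GeV.
\end{abstract}
\maketitle

\section{Introduction}

Loop effects offer a simple reason for the smallness of neutrino masses, and the particles in the loops can include dark matter (DM)~\cite{Ma,Review}.
The number of loops $N$ is usually thought to be limited by the estimate~\cite{CFH}
\begin{equation}
m_\nu\sim\frac{1}{(16\pi^2)^N}\frac{\langle\Phi\rangle^2}{\Lambda},
\label{eq:naive}
\end{equation}
where $\langle\Phi\rangle=174$ GeV and $\Lambda$ is the mass of the new particles.
For $N=6$ this falls short of the atmospheric scale, $0.05$ eV, for every $\Lambda\ge100$ GeV.

Models have been classified up to three loops~\cite{CFH,FPS}, and three-loop models are still being developed~\cite{Abada}.
Nomura and Okada reached four loops~\cite{NO,NO2}.
In Ref.~\cite{NO} the loop function is set to one rather than computed, and the scan uses six or ten sets of charged scalars and Yukawa couplings up to $\sqrt{4\pi}$.
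Its charge assignment also admits the operator $\bar L_L^cL_Lk_2^+$, which is not considered there and which closes a two-loop diagram together with the couplings $y_\ell,y_S,y_L,f,\mu$ of that paper.
Klein, Lindner and Ohmer found a fermion ladder whose loop order rises with the dimension of an $SU(2)_L$ multiplet~\cite{KLO}, so an arbitrarily high order is not new in itself.
However, we know of no model in which the mass has been calculated at general order, or shown to fit the data beyond four loops.

In this paper we do both.
Our outermost loop is the scotogenic one~\cite{Ma}, with pseudo-Dirac fermions as in Ref.~\cite{FMP}.
The other loops are nested inside it, an idea used at low order in Refs.~\cite{Nested,OS}, and the fermions form a chain as in Ref.~\cite{KLO}.
The chain consists of gauge singlets, and the symmetry excludes every diagram with fewer than $N$ loops.
Equation~(\ref{eq:naive}) then fails for two reasons.
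Each additional loop asymptotically costs $h^2/4\pi^2$ instead of $h^2/16\pi^2$, where $h$ is its Yukawa coupling.
Moreover, the inner loops generate an operator of dimension three, so their mass scale appears in the numerator.

Sec.~II presents the model, the loop counting, the mass formula and the phenomenology.
Sec.~III evaluates the loop function, with the main result in Eq.~(\ref{eq:main}).
Sec.~IV gives explicit parameter points, and Sec.~V summarizes.

\section{Model setup and Analysis}

\subsection{Model setup}

\begin{table}[tb]
\begin{tabular}{|c||c|c|c|c|c||c|c|c|c|}\hline\hline
&\multicolumn{5}{c||}{Left-handed fermions}&\multicolumn{4}{c|}{Scalars}\\\hline
&~$L$~&~$e^c$~&$\psi_j$&$\xi_j$&$\chi$&~$\Phi$~&~$\eta$~&~$s_j$~&$\varphi$\\\hline
range of $j$&&&$1,\dots,N$&$1,\dots,N-1$&&&&$2,\dots,N$&\\\hline
$SU(2)_L$&$\bm2$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm2$&$\bm2$&$\bm1$&$\bm1$\\\hline
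$U(1)_Y$&$-1/2$&$1$&$0$&$0$&$0$&$1/2$&$1/2$&$0$&$0$\\\hline
$U(1)$&$1$&$-1$&$(-1)^j$&$-(-1)^j$&$0$&$0$&$0$&$0$&$-(-1)^N$\\\hline
odd under $Z_2^{(i)}$&--&--&$i\le j$&$i\le j$&all $i$&--&$i=1$&$i=j$&--\\\hline
\end{tabular}
\caption{Fields and charges. Every fermion has three generations, and the $s_j$ are real.}
\label{tab:fields}
\end{table}

We fix $N\ge2$ and extend the standard model (SM) by the fields of Tab.~\ref{tab:fields}.
The global symmetry is $U(1)\times Z_2^{(1)}\times\dots\times Z_2^{(N)}$.
We say that a fermion has {\it level} $j$ if it is odd under exactly the first $j$ parities.
Thus SM fermions have level 0, $\psi_j$ and $\xi_j$ have level $j$, and $\chi$ has level $N$.

Each scalar is odd under at most one parity, so a Yukawa coupling changes the level by at most one.
The only singlet bilinear of equal levels with odd $U(1)$ charge is $\psi_N\chi$, so $\varphi$ couples to no other fermions.
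Hence the most general renormalizable fermion terms beyond the SM are
\begin{align}
-\mathcal L={}&y\,(L\cdot\eta)\psi_1+\sum_{j=2}^Nh_js_j\psi_{j-1}\psi_j+\sum_{j=2}^{N-1}\tilde h_js_j\xi_{j-1}\xi_j+\sum_{j=1}^{N-1}M_j\psi_j\xi_j\nn\\
&+g\,\varphi\,\psi_N\chi+\frac12\chi^T\hat\mu\,\chi+{\rm h.c.}
\label{eq:L}
\end{align}
The scalar potential is
\begin{align}
V={}&\lambda_\Phi\Big(|\Phi|^2-\frac{v^2}2\Big)^2+\lambda_\varphi\Big(|\varphi|^2-\frac{v'^2}2\Big)^2+m_\eta^2|\eta|^2+\lambda_\eta|\eta|^4\nn\\
&+\lambda_3|\Phi|^2|\eta|^2+\lambda_4|\Phi^\dagger\eta|^2+\frac{\lambda_5}2\big[(\Phi^\dagger\eta)^2+{\rm h.c.}\big]\nn\\
&+\sum_{j=2}^N\Big(\frac{m_j^2}2s_j^2+\frac{\lambda_s}4s_j^4+\frac\kappa2s_j^2|\eta|^2\Big)+\cdots.
\end{align}
The dots are the remaining products of two of $|\Phi|^2,|\eta|^2,|\varphi|^2,s_j^2$.
They do not affect the loop counting and enter the leading neutrino mass only by shifting scalar masses, and we set them to zero in the examples.

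We work in the vacuum $\langle\Phi^0\rangle=v/\sqrt2$, $\langle\varphi\rangle=v'/\sqrt2$, $\langle\eta\rangle=\langle s_j\rangle=0$, with $v=246$ GeV.
All parities are then unbroken.
We define $\eta^0=(H+iA)/\sqrt2$ and
\begin{equation}
m'\equiv gv'/\sqrt2,\qquad \delta\equiv m_A^2-m_H^2=-\lambda_5v^2>0.
\end{equation}
In the examples we take $\lambda_4=\lambda_5=-\lambda_3/2$, with all other parameters of $V$ positive.
The second line of $V$ becomes $\lambda_3[|\Phi|^2|\eta|^2-({\rm Re}\,\Phi^\dagger\eta)^2]\ge0$, so this vacuum is the global minimum at tree level.
In this case $m_H=m_\eta$, $m_{\eta^\pm}=m_A$ and $\delta=\lambda_3v^2/2$, and the one-loop contribution of $\eta$ to the $T$ parameter vanishes.
The Goldstone boson in $\varphi$ has no tree-level coupling to SM fermions.
It gives $\Delta N_{\rm eff}<0.06$ if it decouples before the QCD transition.

\subsection{Neutrino mass matrix}

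{\it Absence of lower orders}:
We first show that, for arbitrary coupling matrices, no Majorana mass arises below $N$ loops.
Let $Q$ be the $U(1)$ charge for all fermions except $\chi$, and set $Q(\chi)=-(-1)^N$ and $Q=0$ for all bosons.
Every mass term and vertex except $\hat\mu$ conserves $Q$.
Since all fermionic vertices are bilinear, $Q$ is conserved along each fermion line separately, except at insertions of $\hat\mu$.
The open line joining the two neutrinos of a Majorana self-energy must therefore pass through $\hat\mu$.

Now take any connected diagram with only SM external legs in which an open fermion line passes through $\hat\mu$.
This line climbs from level 0 to level $N$ in unit steps, so it contains a propagator $e_k$ of level $k$ for each $k=1,\dots,N$.
Let $\Gamma_i$ be the set of propagators odd under $Z_2^{(i)}$.
An even number of them end at each vertex, so $\Gamma_i$ belongs to the cycle space of the graph over $\mathbb Z_2$.
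The dimension of this space is the number of loops.
We have $e_k\in\Gamma_i$ exactly when $i\le k$.
This incidence matrix is triangular with unit diagonal, so $\Gamma_1,\dots,\Gamma_N$ are linearly independent.
{\it The diagram thus has at least $N$ loops.}

{\it The $N$-loop diagram}:
Consider a one-particle irreducible Majorana self-energy.
Its open line has $n\ge2N$ vertices, not counting mass insertions, and each vertex has one boson leg.
Deleting the line leaves connected pieces $c$, each with $b_c$ loops and $k_c\ge2$ attachments to the line.
The number of loops is
\begin{equation}
\sum_c(k_c-1+b_c)\ \ge\ \frac12\sum_ck_c=\frac n2\ \ge\ N.
\end{equation}
Equality requires $n=2N$, $k_c=2$ and $b_c=0$.
The line then goes straight up and down,
\begin{equation}
\nu\xrightarrow{\eta}\psi_1\xrightarrow{s_2}\psi_2\cdots\xrightarrow{s_N}\psi_N\ [\chi\hat\mu\chi]\ \psi_N\xrightarrow{s_N}\cdots\psi_2\xrightarrow{s_2}\psi_1\xrightarrow{\eta}\nu ,
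\label{eq:line}
\end{equation}
and each piece is a single scalar propagator.
By parity, this propagator joins the two vertices with the same label.
The only $N$-loop diagram is therefore a rainbow of $N$ nested arcs.

{\it Flavor structure}:
From here on we take $y,h_j,g,M_j$ to be positive multiples of the unit matrix and set $\tilde h_j=0$.
The matrix $\hat\mu$ remains an arbitrary complex symmetric matrix.
The zeros in this choice need no counterterms.
First, $\tilde h_j=0$ is protected by the phase rotations of the $\xi_j$, which only the masses $M_j$ break.
Second, the three flavor components $Q_e,Q_\mu,Q_\tau$ of $Q$ are broken only by $\hat\mu$.
A flavor-changing term that conserves $Q$ therefore needs both $\hat\mu$ and $\hat\mu^\dagger$, and such a coefficient cannot diverge for an operator of dimension three or four.
Equality of the diagonal entries is disturbed only through loops with the charged lepton Yukawa couplings.

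Those Yukawa couplings do not occur in the rainbow.
We may thus rotate all fermions in Eq.~(\ref{eq:line}), by one unitary matrix or its conjugate, to the basis $\hat\mu={\rm diag}(\mu_1,\mu_2,\mu_3)$ with $\mu_k\ge0$.
Up to an overall phase, this gives
\begin{equation}
\mathcal M_\nu=U^*\,{\rm diag}\big(m_\nu(\mu_1),m_\nu(\mu_2),m_\nu(\mu_3)\big)\,U^\dagger ,
\label{eq:matrix}
\end{equation}
where $m_\nu(\mu)$ is the one-generation result.
The mixing matrix $U$ is fixed by the diagonalization of $\hat\mu$ and can be any unitary matrix.

{\it Mass formula}:
We use Euclidean momenta, with $x=p^2$ and $u=k^2$, and drop overall signs.
The mass matrix of $(\psi_N,\chi)$ is $\mathcal M=\left(\begin{smallmatrix}0&m'\\m'&\mu\end{smallmatrix}\right)$.
The chirality-flipping propagator of $\psi_N$ is then exactly
\begin{equation}
P_N(x)=\Big|\big[\mathcal M(x+\mathcal M^2)^{-1}\big]_{11}\Big|=\frac{m'^2\mu}{(x+m'^2)^2+\mu^2x}.
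\label{eq:PN}
\end{equation}
An arc of $s_j$ turns $P_j$ into a Majorana mass function for $\psi_{j-1}$,
\begin{equation}
\Sigma_{j-1}(x)=h_j^2\int\frac{d^4k}{(2\pi)^4}\frac{P_j(k^2)}{(p-k)^2+m_j^2}
=\epsilon_j\int_0^\infty du\,u\,K_{m_j}(x,u)P_j(u),
\label{eq:rec1}
\end{equation}
where $\epsilon_j\equiv h_j^2/16\pi^2$ and the angular average of the scalar propagator is
\begin{equation}
K_m(x,u)=\frac2{x+u+m^2+\sqrt{(x+u+m^2)^2-4xu}},\qquad K_0(x,u)=\frac1{\max(x,u)}.
\end{equation}
For $j<N$, attaching the two propagators $p\cdot\sigma/(x+M_j^2)$ gives
\begin{equation}
P_j(x)=\frac{x\,\Sigma_j(x)}{(x+M_j^2)^2}.
\label{eq:rec2}
\end{equation}
The last arc carries $\frac12[(x+m_H^2)^{-1}-(x+m_A^2)^{-1}]$ at zero external momentum, so that
\begin{equation}
m_\nu(\mu)=\frac{y^2}{16\pi^2}\int_0^\infty dx\,W(x)\Sigma_1(x),\qquad
W(x)=\frac{\delta\,x^2}{2(x+M_1^2)^2(x+m_H^2)(x+m_A^2)}.
\label{eq:mnu}
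\end{equation}
Equations~(\ref{eq:PN})--(\ref{eq:mnu}) are the complete $N$-loop mass, and every integrand is positive.

\subsection{Lepton flavor violation and muon anomalous magnetic moment}

In a process such as $\mu\to e\gamma$, $\mu\to3e$ or $\mu$--$e$ conversion, some open fermion line changes its flavor.
It can do so only at $\hat\mu$.
By the counting above, these amplitudes vanish below $N$ loops, so they do not restrict $y$ for $N\ge6$.

The flavor-conserving dipole arises at one loop from $\eta^\pm$ and $\psi_1$~\cite{MR}:
\begin{equation}
\Delta a_\mu=-\frac{y^2m_\mu^2}{16\pi^2m_{\eta^\pm}^2}\,\frac{1-6r+3r^2+2r^3-6r^2\ln r}{6(1-r)^4},\qquad r=\frac{M_1^2}{m_{\eta^\pm}^2}.
\label{eq:g2}
\end{equation}
The last fraction is at most $1/12$ for $r\ge1$.
The discrepancy addressed in Ref.~\cite{NO} is no longer significant, since the 2025 theory update gives $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}$~\cite{WP}.

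\subsection{Dark matter}

{\it Case 1. Light singlets}:
Suppose that $M_1>m_A$ and that each fermion of level $j\ge2$ is heavier than $M_{j-1}+m_j$.
All new fermions then decay promptly, and the stable massive particles are $H,s_2,\dots,s_N$.
For $m_j>m_A$ the singlets annihilate into the four real components of $\eta$, which the gauge interactions keep in equilibrium.
This is assisted freeze-out~\cite{BP}.
The contact interaction $\kappa$ gives
\begin{equation}
(\sigma v)_s=\frac{\kappa^2}{64\pi m_j^2}\left[\sqrt{1-\frac{m_H^2}{m_j^2}}+3\sqrt{1-\frac{m_A^2}{m_j^2}}\right].
\end{equation}
In the usual freeze-out approximation~\cite{GG}, with $x_f=25$ and $g_*=90$, each species contributes
\begin{equation}
\Omega_jh^2\approx\frac{1.07\times10^9\,x_f\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm pl}(\sigma v)_s}\approx\frac{2.3\times10^{-10}\ {\rm GeV}^{-2}}{(\sigma v)_s}.
\label{eq:relic}
\end{equation}
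The scalar $H$ annihilates mainly into longitudinal gauge bosons.
In the Goldstone approximation, the contact term and the exchange of $\eta^\pm$ and $A$ give
\begin{equation}
(\sigma v)_H\approx\frac{3\lambda_3^2}{64\pi m_H^2}\left(\frac{2m_H^2}{m_H^2+m_A^2}\right)^2.
\end{equation}
Balancing this against late production from the singlets gives $n_H/n_{s_j}\approx[(N-1)(\sigma v)_s/(\sigma v)_H]^{1/2}$.

{\it Case 2. Heavy singlets}:
If the $s_j$ and the fermions above level 1 are far heavier than the highest temperature after inflation, we assume that they are never populated.
The DM is then $H$, as in the inert doublet model.
There the observed density is obtained for $m_H\gtrsim0.53$ TeV, with quartic couplings that grow from zero at this threshold~\cite{Hambye}.

In both cases our potential gives no tree-level elastic scattering on nuclei, since $\lambda_3+\lambda_4+\lambda_5=0$ and $s_j^2|\Phi|^2$ is absent.
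Loop-induced spin-independent amplitudes can be offset by small shifts of these free couplings.

\section{Loop function}

\subsection{Closed form}

We first take massless $s_j$ and $M_2=\dots=M_{N-1}=M$, with $P_N=m'^2\mu/(x+M^2)^2$.
The last expression is Eq.~(\ref{eq:PN}) for $m'=M$ at first order in $\mu$.
Write
\begin{equation}
x\,\Sigma_{N-k}(x)=m'^2\mu\ \epsilon_N\cdots\epsilon_{N-k+1}\,F_k(x/M^2).
\label{eq:defF}
\end{equation}
Since $xuK_0(x,u)=\min(x,u)$, Eqs.~(\ref{eq:rec1}) and (\ref{eq:rec2}) become, in units $M=1$,
\begin{equation}
F_0=1,\qquad F_{k+1}(x)=\int_0^\infty\frac{du}{(1+u)^2}\min(x,u)F_k(u).
\label{eq:Frec}
\end{equation}
If $F_k$ grows at most as a power of $\ln x$, this is equivalent to
\begin{equation}
F_{k+1}''=-\frac{F_k}{(1+x)^2},\qquad F_{k+1}(0)=0,\qquad F_{k+1}'(\infty)=0,
\label{eq:ode}
\end{equation}
which has a unique solution.
To solve it, introduce
\begin{equation}
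a(z)=\frac{1-\sqrt{1-4z}}2=\sum_{k\ge1}C_{k-1}z^k,\qquad C_n=\frac{(2n)!}{n!\,(n+1)!},
\end{equation}
where the $C_n$ are the Catalan numbers.
Because $a(1-a)=z$, the function $f=(1+x)^{a(z)}$ obeys $f''=-zf/(1+x)^2$ and $f(0)=1$.
Its Taylor coefficients in $z$ are polynomials in $\ln(1+x)$, so their derivatives vanish at infinity.
They therefore satisfy Eq.~(\ref{eq:ode}), and
\begin{equation}
\sum_{k\ge0}z^kF_k(x)=(1+x)^{a(z)}.
\end{equation}
Lagrange inversion of $a=z/(1-a)$ gives the coefficient $b_{kr}$ of $z^k$ in $a^r$.
Hence, for $k\ge1$,
\begin{equation}
F_k(x)=\sum_{r=1}^kb_{kr}\frac{\ln^r(1+x)}{r!},\qquad b_{kr}=\frac r{2k-r}\binom{2k-r}k,\qquad b_{k1}=C_{k-1}.
\label{eq:Fk}
\end{equation}
With $t=\ln(1+x)$, the first cases are $F_1=t$, $F_2=t+t^2/2$ and $F_3=2t+t^2+t^3/6$.
Converting a ladder equation into a differential equation is a standard method, and Catalan numbers are known from the anomalous dimension of massless Yukawa rainbows~\cite{DKT,Balduf}.
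Here the chiral factor in Eq.~(\ref{eq:rec2}) keeps the solution elementary for massive fermions.

The $N$-loop mass is now a single integral,
\begin{equation}
m_\nu=\frac{y^2m'^2\mu}{16\pi^2}\Big(\prod_{j=2}^N\epsilon_j\Big)\int_0^\infty\frac{dx}x\,W(x)F_{N-1}(x/M^2).
\label{eq:single}
\end{equation}
If also $M_1=m_H=M$ and $\delta\ll M^2$, we can use $\int_0^\infty dx\,x(1+x)^{-4}t^r/r!=2^{-r-1}-3^{-r-1}$ to obtain
\begin{equation}
m_\nu=\frac{y^2\,\delta\,\mu}{32\pi^2M^2}\Big(\prod_{j=2}^N\epsilon_j\Big)\sum_{r=1}^{N-1}b_{N-1,r}\left(\frac1{2^{r+1}}-\frac1{3^{r+1}}\right).
\end{equation}
The sum is a rational number at every order, equal to $5/36$ for $N=2$ and $49/216$ for $N=3$.

\subsection{Arbitrary masses}

For a general spectrum, choose any $M$ and $M_0$ with
\begin{equation}
M^2\ge\max\Big(M_2^2,\dots,M_{N-1}^2,\ m'^2+\frac{\mu^2}2\Big),\qquad M_0^2\ge\frac{2M_1^2+m_H^2+m_A^2}4 .
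\end{equation}
Define also $\bar M=\min(M_2,\dots,M_{N-1},m')$ and $\bar M_0^2=M_1\sqrt{m_Hm_A}$.
We show that, for every $N\ge2$,
\begin{equation}
\boxed{\ \frac{\mathcal A_N}{M_0^2M^2}\exp\bigg[-\frac\pi2\sum_{j=2}^N\frac{m_j}M-\frac{3M_0}M\bigg]\ \le\ m_\nu(\mu)\ \le\ \frac{\mathcal A_N}{\bar M_0^2\bar M^2}\ }
\label{eq:main}
\end{equation}
with
\begin{equation}
\mathcal A_N=\frac{C_{N-2}}{6\,(16\pi^2)^N}\,y^2h_2^2\cdots h_N^2\ \delta\,m'^2\mu .
\end{equation}
The two sides approach each other in the limit of the previous subsection when $M_1\simeq m_H\simeq m_A\ll M$.
The coefficient $\mathcal A_N$ is therefore sharp.

{\it Upper bound}:
We have $K_m\le K_0$, $P_N\le m'^2\mu/(x+\bar M^2)^2$ and $M_j\ge\bar M$ for $j\ge2$.
By positivity, $m_\nu$ is at most Eq.~(\ref{eq:single}) with $M\to\bar M$.
Equation~(\ref{eq:ode}) shows that $F_{N-1}$ is concave, so $F_{N-1}(x)\le F_{N-1}'(0)\,x=C_{N-2}\,x$.
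H\"older's inequality gives $(x+M_1^2)^2(x+m_H^2)(x+m_A^2)\ge(x+\bar M_0^2)^4$, so $\int W dx\le\delta/(6\bar M_0^2)$.
This proves the upper bound.
The same majorants show that all integrals converge and, by dominated convergence, that $m_\nu(\mu)$ is continuous with $m_\nu(0)=0$.

{\it Lower bound}:
We again use units $M=1$, and begin with the scalar masses.
The square root in $K_m$ equals $[(u+m^2-x)^2+4xm^2]^{1/2}$, whose $u$-derivative is at least $-1$.
Hence $K_m$ is nonincreasing in $u$, and by symmetry also in $x$.
With $X=\max(x,u)$ we find
\begin{equation}
\frac1{K_m(x,u)}\le\frac1{K_m(X,X)}=\Big(\frac m2+\sqrt{X+\frac{m^2}4}\Big)^2=Xe^{2\,{\rm arsinh}(m/2\sqrt X)}\le Xe^{m/\sqrt u}.
\end{equation}
Thus $K_m\ge e^{-m/\sqrt u}K_0$.

Next, $du/(1+u)^2$ is a probability measure on $(0,\infty)$, with $\langle u^{-1/2}\rangle=\pi/2$.
Both $e^{-m/\sqrt u}$ and $\min(x,u)F_k(u)$ are nondecreasing in $u$.
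Chebyshev's integral inequality, followed by Jensen's inequality, gives
\begin{equation}
\big\langle e^{-m/\sqrt u}\min(x,u)F_k(u)\big\rangle\ge\big\langle e^{-m/\sqrt u}\big\rangle F_{k+1}(x)\ge e^{-\pi m/2}F_{k+1}(x).
\label{eq:step}
\end{equation}
Our choice of $M$ implies $P_N\ge m'^2\mu/(1+x)^2$, and $(x+M_j^2)^{-2}\ge(1+x)^{-2}$ for $j\ge2$.
Applying Eq.~(\ref{eq:step}) once for each singlet arc, from the inside out, yields
\begin{equation}
\Sigma_1(x)\ge m'^2\mu\,\frac{F_{N-1}(x)}x\prod_{j=2}^N\epsilon_je^{-\pi m_j/2}.
\label{eq:Slow}
\end{equation}
All terms in Eq.~(\ref{eq:Fk}) are positive, so
\begin{equation}
\frac{F_{N-1}(x)}x\ge C_{N-2}\frac{\ln(1+x)}x\ge\frac{C_{N-2}}{1+x/2}\ge C_{N-2}\,e^{-\sqrt x}.
\end{equation}

Finally, the inequality of arithmetic and geometric means gives $W\ge\delta x^2/[2(x+M_0^2)^4]$.
The measure $3M_0^2x^2dx/(x+M_0^2)^4$ is normalized, and has $\langle\sqrt x\rangle=15\pi M_0/16<3M_0$.
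Jensen's inequality then gives
\begin{equation}
\int_0^\infty dx\,W(x)e^{-\sqrt x}\ge\frac\delta{6M_0^2}e^{-3M_0}.
\label{eq:Wlow}
\end{equation}
Inserting Eqs.~(\ref{eq:Slow})--(\ref{eq:Wlow}) into Eq.~(\ref{eq:mnu}) proves the lower bound.

Both departures from Eq.~(\ref{eq:naive}) can be read from Eq.~(\ref{eq:main}).
Since $C_n\sim4^n/(\sqrt\pi\,n^{3/2})$, the factor per loop tends to $h^2/4\pi^2$ for light singlets.
If all the inner masses are scaled up together while $\psi_1$ and $\eta$ stay light, $m_\nu$ grows linearly with their scale.

\section{Numerical results}

The numbers below follow by direct substitution into the formulas above, without any scan or numerical integration.

It suffices to find one value $\mu_*$ with $m_\nu(\mu_*)\ge0.06$ eV.
By continuity, $m_\nu(\mu)$ then takes every value between 0 and $0.06$ eV for $0\le\mu\le\mu_*$.
Equation~(\ref{eq:matrix}) therefore produces {\it every} Majorana mass matrix whose largest mass is at most $0.06$ eV.
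This includes the measured splittings and angles~\cite{NuFit}, for either ordering and arbitrary phases, with a lightest mass between 0 and $0.03$ eV.
Throughout we take
\begin{equation}
h_j=g=1,\qquad m'=\mu_*=0.8M,
\end{equation}
so that $m'^2+\mu_*^2/2=0.96M^2$ and $m'^2\mu_*/M^2=0.512M$.

{\it Six loops at the TeV scale}:
We set $N=6$, $M=5$ TeV, $y=\lambda_3=1$, $\lambda_\varphi\le1/2$ and
\begin{equation}
m_H=200\ {\rm GeV},\qquad m_j=400\ {\rm GeV},\qquad M_j=[300+420(j-1)]\ {\rm GeV}.
\end{equation}
Then $m_A=m_{\eta^\pm}=265$ GeV, $M_0=269.4$ GeV and $\delta/(6M_0^2)=0.0695$.
With $C_4=14$, Eq.~(\ref{eq:main}) gives
\begin{equation}
m_\nu(\mu_*)\ge\frac{14\times0.0695\times2.56\ {\rm TeV}}{(16\pi^2)^6}\,e^{-0.79}\simeq0.073\ {\rm eV}.
\end{equation}
For comparison, Eq.~(\ref{eq:naive}) with $\Lambda=5$ TeV gives $4\times10^{-4}$ eV.

The fermions of level 6 have masses $(\sqrt{\mu_k^2+4m'^2}\mp\mu_k)/2$, which lie between $2.47$ and $6.48$ TeV.
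They are above $M_5+m_6=2.38$ TeV, so Case 1 of the DM discussion applies.
Equation~(\ref{eq:relic}) gives $\Omega_jh^2\approx2.4\times10^{-3}/\kappa^2$.
The scalar $s_2$ can also annihilate into the fermions of level 1, which lowers its share, so the total is between four and five times this value.
The observed $\Omega h^2=0.12$~\cite{Planck} is thus reached for $\kappa\approx0.3$.
With $(\sigma v)_H\approx2\times10^{-7}$ GeV$^{-2}$, the scalar $H$ makes up about 5\% of the DM.
Equation~(\ref{eq:g2}) gives $|\Delta a_\mu|<9\times10^{-11}$, which agrees with the present value within $1\sigma$.

Keeping the same couplings and light masses, $N=7$ and $M=120$ TeV give $m_\nu(\mu_*)\ge0.07$ eV.

{\it Up to twelve loops}:
For much larger $M$ we choose smaller couplings in the light sector, since they must run up to $M$.
We take $y=0.5$, $\lambda_3=0.2$, $M_1=750$ GeV and $m_H\le700$ GeV, which covers the beginning of the DM region of Case 2.
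We may then use $M_0=750$ GeV.
With $m_j=0.08M$ and $M_j=M$ for $j\ge2$, and neglecting $3M_0/M<10^{-4}$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
m_\nu(\mu_*)\ge1.45\times10^{-6}\,\frac{C_{N-2}}{(179.1)^{N-1}}\,M .
\label{eq:high}
\end{equation}
Tab.~\ref{tab:high} lists sufficient values of $M$.
If $M$ is not restricted, Eq.~(\ref{eq:main}) allows a fit at every $N$ and for arbitrarily small couplings.

\begin{table}[tb]
\begin{tabular}{|c||c|c|c|c|c|c|}\hline\hline
$N$&7&8&9&10&11&12\\\hline
$C_{N-2}$&42&132&429&1430&4862&16796\\\hline
$M$ [GeV]&$4\times10^7$&$2\times10^9$&$1.2\times10^{11}$&$6\times10^{12}$&$3\times10^{14}$&$1.6\times10^{16}$\\\hline
lower bound [eV]&0.073&0.064&0.070&0.065&0.062&0.064\\\hline
\end{tabular}
\caption{Inner mass scales for which Eq.~(\ref{eq:high}) guarantees $m_\nu(\mu_*)>0.06$ eV at leading order.}
\label{tab:high}
\end{table}

{\it Higher orders}:
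Equation~(\ref{eq:main}) bounds the first nonvanishing order, and we have not computed the next one.
The one-loop running of an interior link with equal couplings is $16\pi^2dh/d\ln\Lambda=10h^3$.
The scalar self-energy contributes 6 to this coefficient, the fermion self-energies 2, and the vertex 2.
For $h=1$ the Landau pole lies a factor $e^{16\pi^2/20}\approx2700$ above the scale at which $h$ is defined, so each link is perturbative.
The corrections accumulate along the chain, however, and we expect them to change $m_\nu$ by a factor of a few, more for the longest chains.
Such a factor moves the parameter points only moderately.
For example, a factor of three is compensated by rescaling $M$ by three, or by changing the $h_j$ by 12\% for $N=6$ and by 5\% for $N=12$.

\section{Conclusions and discussions}

We have given radiative seesaw models in which the symmetry forbids neutrino masses below $N$ loops and leaves one diagram at $N$ loops.
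The diagram is solved in Eqs.~(\ref{eq:Fk}) and (\ref{eq:single}), and bounded for arbitrary masses in Eq.~(\ref{eq:main}).
With no input coupling above one, the oscillation data are reproduced at six loops with masses below 7 TeV, and at up to twelve loops with masses below the Planck scale.
Lepton flavor violation is postponed to the same order as the neutrino mass.

The loop counting and the bounds are proved, whereas the relic densities are estimates in the standard approximation.
The large values of $M$ also have a cost.
The light fermion $\psi_1$ is protected by a chiral symmetry, but the light scalar masses must be tuned against $M$, as in other high-scale seesaw models.
Even at the six-loop point, the mass squared of $s_6$ needs a cancellation of roughly one part in ten.

The six-loop point contains an inert doublet below 300 GeV and six DM components.
It also has singlet fermions at 300 GeV with order-one flavor-universal couplings to leptons.
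These could be pair produced at a lepton collider through $\eta^\pm$ exchange, and they contribute to precision lepton observables.
We have not attempted a collider study or a global electroweak fit.

\begin{thebibliography}{99}
\bibitem{Ma} Z.~Tao, Phys.\ Rev.\ D {\bf 54}, 5693 (1996); E.~Ma, Phys.\ Rev.\ D {\bf 73}, 077301 (2006).
\bibitem{Review} Y.~Cai, J.~Herrero-Garc\'ia, M.~A.~Schmidt, A.~Vicente and R.~R.~Volkas, arXiv:1706.08524.
\bibitem{CFH} R.~Cepedello, R.~M.~Fonseca and M.~Hirsch, arXiv:1807.00629.
\bibitem{FPS} Y.~Farzan, S.~Pascoli and M.~A.~Schmidt, arXiv:1208.2732.
\bibitem{Abada} A.~Abada {\it et al.}, arXiv:2607.24932.
\bibitem{NO} T.~Nomura and H.~Okada, ``A four-loop Radiative Seesaw Model,'' arXiv:1601.04516.
\bibitem{NO2} T.~Nomura and H.~Okada, arXiv:1601.00386.
\bibitem{KLO} C.~Klein, M.~Lindner and S.~Ohmer, ``Minimal Radiative Neutrino Masses,'' arXiv:1901.03225.
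\bibitem{FMP} S.~Fraser, E.~Ma and O.~Popov, arXiv:1408.4785.
\bibitem{Nested} T.~A.~Chowdhury, S.~Khalil and E.~Ma, ``Nested Radiative Seesaw Masses for Dark Matter and Neutrinos,'' arXiv:2205.07942.
\bibitem{OS} H.~Okada and Y.~Shigekami, ``Two-loop rainbow neutrino masses in a non-invertible symmetry,'' arXiv:2601.15749.
\bibitem{MR} E.~Ma and M.~Raidal, Phys.\ Rev.\ Lett.\ {\bf 87}, 011802 (2001), and erratum.
\bibitem{WP} R.~Aliberti {\it et al.}, arXiv:2505.21476.
\bibitem{BP} G.~B\'elanger and J.-C.~Park, arXiv:1112.4491.
\bibitem{GG} E.~W.~Kolb and M.~S.~Turner, {\it The Early Universe} (Addison-Wesley, 1990).
\bibitem{Hambye} T.~Hambye, F.-S.~Ling, L.~Lopez Honorez and J.~Rocher, arXiv:0903.4010.
\bibitem{DKT} R.~Delbourgo, A.~C.~Kalloniatis and G.~Thompson, Phys.\ Rev.\ D {\bf 54}, 5373 (1996).
\bibitem{Balduf} P.-H.~Balduf, ``Ladders and rainbows in Minimal Subtraction,'' arXiv:2503.02079.
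\bibitem{NuFit} I.~Esteban {\it et al.}, arXiv:2410.05380.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\end{thebibliography}

\end{document}
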